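# Multifractal embedded branching processes without moment conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Decrouez and Jones constructed a class of multifractal processes, called MEBP, from a two-type branching random walk satisfying several moment and drift conditions. We replace these by necessary and sufficient conditions. Let $\beta$ be the least exponent at which the mean matrix of the weights has spectral radius at most 1. An MEBP exists if and only if $\beta\le1$ and a condition on excursions holds. The MEBP with given weights are all free of flat spots if and only if $\beta=1$. Neither result needs a moment assumption. When $\beta=1$, the law of the durations is unique up to scale if the mean number of subcrossings is finite, but not in general.

We also solve an open problem of Decrouez and Jones: their randomly started process has stationary increments if and only if its weights are constant.

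## 1. Introduction

The fluctuations of a continuous path at scale $2^n$ are recorded by its crossings between neighbouring points of $2^n\mathbb Z$. Each crossing splits into subcrossings of half the size, and this gives the crossing tree. If the tree is Galton–Watson and the durations come from a multiplicative cascade on it, we obtain a Multifractal Embedded Branching Process (MEBP). These were introduced by Decrouez and Jones [9]. Constant weights give the canonical processes (CEBP), which include Brownian motion and are studied further in [8].

Let $\mu(\theta)$ be the Perron root of the mean matrix of the weights raised to the power $\theta$. The main existence result of [9], Theorem 3.1, assumes that $\mu$ is finite near 1, with $\mu(1)=1$ and $\mu'(1)<0$. It also assumes an $x\log x$ moment for the number of subcrossings, a further moment for their total weight, and a drift condition that prevents explosion.

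The durations of an MEBP solve a two-type version of the fixed point equation of the smoothing transform. For one type and finite families, Liu [12] showed that a solution exists if $\mu(\theta)\le1$ for some $\theta\le 1$. Alsmeyer and Meiners [4] proved the converse in full generality. Alsmeyer, Biggins and Meiners [2] showed that the solution is unique up to scale and is a function of the weights when $\mu(1)=1$ is the first root, provided that either $\mu$ is finite somewhere to the left of 1 or Kesten–Stigum type conditions hold. Alsmeyer and Mallein [3] obtained this in the critical case under the conditions for convergence of the derivative martingale. Barral et al. [5] showed that critical Mandelbrot cascades have no atoms, again under moment conditions.

Put $\beta=\inf\{\theta\ge0:\mu(\theta)\le1\}$. We first show that an MEBP exists exactly when $\beta\le1$ and condition (B) below holds. Condition (B) concerns only the orientations and was overlooked in [9]. The usual reduction from two types to one produces infinite families, for which Liu's criterion fails [4], so we give a direct proof.

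We then show that $\beta=1$ always forces the durations to be functions of the weighted tree and the paths to have no flat spots. We also show that the uniqueness theorem of [2] does not extend to this generality. To our knowledge both facts are new even when the weights do not depend on orientation. Finally, we determine when the randomly started MEBP has stationary increments, a question left open in [9], Section 5.1.

The paper is organized as follows. Section 2 defines MEBP and builds the paths from the durations. Section 3 treats existence, and Section 4 treats flat spots and uniqueness. Section 5 concerns the random starting point.

## 2. MEBP and the crossing tree

Let $Y:\mathbb R_+\to\mathbb R$ be continuous, with $Y(0)=0$. Put $T^n_0=0$, and let $T^n_k$ be the first time after $T^n_{k-1}$ at which $Y$ visits a point of $2^n\mathbb Z$ other than $Y(T^n_{k-1})$. The path between these two passage times is the level $n$ crossing $C^n_k$. It has an orientation $\alpha^n_k\in\{+,-\}$ and a duration $\mathcal D^n_k$.

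For a crossing of orientation $i$, the list $A=(A(1),\dots,A(Z))$ of subcrossing orientations consists of finitely many *excursions*, $(+,-)$ or $(-,+)$, followed by $(i,i)$. We attach a weight $R(j)\in(0,\infty)$ to the $j$th subcrossing, and call $(A,R)$ the *family* of the crossing. The data of the model are the two laws $\mathbb P_\pm$ of the family, given the orientation. Our only standing assumption is the irreducibility condition of [9].

**Assumption 2.1.** $\mathbb P_i(Z>2)>0$ for $i=\pm$.

Let $M(\theta)$ be the matrix with entries
$$m_{il}(\theta)=\mathbb E_i\sum_{j:A(j)=l}R(j)^\theta\in(0,\infty].$$
Let $\mu(\theta)$ be its Perron root, or $\infty$ if an entry is infinite. Define $\beta$ as in the Introduction, with $\inf\emptyset=\infty$. We have $\mu(0)>2$, and $\mu$ is lower semicontinuous by Fatou's lemma. So if $\beta<\infty$, then $\beta>0$ and $\mu(\beta)\le1$. Since $\mu$ is log-convex, the hypotheses of [9] give $\beta=1$.

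Give $C^0_1$ the weight $\rho^0_1=1$, and let the $j$th subcrossing of any crossing have $R(j)$ times the weight of its parent. This determines every $\rho^n_k$. Put $\mathcal W^n_k=\mathcal D^n_k/\rho^n_k$.

**Definition 2.1.** A continuous process $Y$ with finite passage times and weighted crossings is an *MEBP* if there are laws $F^\pm$ on $(0,\infty)$ such that, for every $n$, given all the families above level $n$:

1. the level $n$ families are independent, with laws $\mathbb P_{\alpha^n_k}$;
2. the $\mathcal W^n_k$ are independent, with laws $F^{\alpha^n_k}$.

These are the properties listed in [9], Theorem 3.1, except that we do not ask for finite means. Since durations add, the Laplace transforms $\phi_\pm$ of $F^\pm$ satisfy
$$\phi_i(s)=\mathbb E_i\prod_{j=1}^Z\phi_{A(j)}(sR(j)),\qquad s>0,\ i=\pm. \tag{2.1}$$
We call any pair of laws on $(0,\infty)$ satisfying (2.1) a *duration law*.

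**Lemma 2.1.** (a) The only solutions in $[0,1]^2$ of $q_i=\mathbb E_i\prod_jq_{A(j)}$ are $(0,0)$ and $(1,1)$.

(b) If $c_0,c_1,\dots$ are identically distributed and strictly positive, then $\sum c_n=\infty$ a.s.

*Proof.* (a) The last two subcrossings give $q_i\le q_i^2$. If $q_i=1$, then $q_{-i}=1$ by Assumption 2.1.

(b) By Fatou's lemma, $\mathbb P(c_n\to0)\le\mathbb P(c_0<\varepsilon)$ for every $\varepsilon>0$. ∎

Within a single crossing we use tree indexing: $\mathbf i$ is a node, $|\mathbf i|$ its generation, and $\mathbf i|_k$ its ancestor in generation $k$. The root has weight 1. Let $\mathcal F_n$ be generated by the families of generations less than $n$, and let $\mathcal F_\infty$ be generated by all the families.

Given a duration law, Kolmogorov's extension theorem provides marks with
$$\mathcal W_{\mathbf i}=\sum_jR_{\mathbf i}(j)\mathcal W_{\mathbf ij},$$
such that, given $\mathcal F_n$, the marks in generation $n$ are independent with laws $F^{\alpha_{\mathbf i}}$. We write $\mathbb P_i$ also for the law of this marked tree $\omega$, write $\mathcal W$ for the mark of the root, and put $\mathcal D_{\mathbf i}=\rho_{\mathbf i}\mathcal W_{\mathbf i}$.

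An excursion within a crossing of orientation $i$ is *backward* if it is $(-i,i)$. Let $B$ be the number of backward excursions in a family. The condition
$$\mathbb E_iB\le1\quad\text{and}\quad\mathbb P_i(B=1)<1,\qquad i=\pm, \tag{B}$$
says that the Galton–Watson processes with offspring number $B$ die out.

**Theorem 2.1.** If an MEBP exists, then (B) holds. If (B) holds, then every duration law is realized by an MEBP on $\mathbb R_+$.

*Proof.* Consider a down crossing from 0 to $-1$. The second half of a backward excursion is a down crossing from $1/2$. The second half of one of its backward excursions is a down crossing from $3/4$, and so on. If (B) fails for $i=-$, then with positive probability this continues for ever. By continuity the path then reaches $+1$ during the crossing, which is impossible. The case $i=+$ is symmetric. We prove the converse in two steps.

*Step 1.* Give the root the time interval $[0,\mathcal W)$. Recursively split each $I_{\mathbf i}=[a_{\mathbf i},b_{\mathbf i})$, from left to right, into intervals of lengths $\mathcal D_{\mathbf ij}$. Let $y_n$ start at 0 and be linear on each interval of generation $n$, with increment $\alpha_{\mathbf i}2^{-n}$. Then $\|y_{n+1}-y_n\|_\infty\le2^{1-n}$. So $y_n$ converges uniformly to a continuous path $y$, which agrees with $y_n$ at the endpoints of generation $n$.

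Let $\mathbf x$ be the line of descent whose intervals contain $t$. Then
$$y(t)-y(a_{\mathbf x|_n})=\sum_{k>n}e_k2^{-k},\qquad e_k=2^k\big(y(a_{\mathbf x|_k})-y(a_{\mathbf x|_{k-1}})\big)\in\{-1,0,1\}. \tag{2.2}$$
This has modulus at most $2^{-n}$, and we show that the inequality is strict.

If $e_k=1$, then $\mathbf x|_k$ is either the last child of an up crossing or the second half of a $(+,-)$ excursion. So if $e_k=1$ for all $k>n$, then $\mathbf x$ eventually follows either last children or backward excursions of down crossings. Condition (B) excludes the second possibility, a.s. for all $t$ at once.

Passing to the subtree of the last child preserves $\mathbb P_i$. Applying Lemma 2.1(b) to the logarithms of the ratios of successive durations, we see that durations tend to 0 along every line of last children. The intervals are open on the right, so the first possibility is also excluded. The case $e_k=-1$ is symmetric. Hence the $b_{\mathbf i}$ are the passage times of $y$.

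*Step 2.* Let $\pi$ be a stationary distribution for the Markov chain that moves from $i$ to $A(1)$. Passing to the subtree of the first child preserves $\sum_i\pi_i\mathbb P_i$. So there are marked trees $\omega_0,\omega_1,\dots$ with this law, each of which is the first subtree of the next.

Take the root of $\omega_n$ to be $C^n_1$, and scale its path by $2^n$ in space and by $\rho^n_1$ in time. These paths extend one another. The variables $\log(\mathcal D^{n+1}_1/\mathcal D^n_1)$ are strictly positive and identically distributed, so $\mathcal D^n_1\to\infty$ by Lemma 2.1(b). The limit is therefore defined on $\mathbb R_+$. Properties 1 and 2 hold within each $\omega_m$, and pass to the limit as $m\to\infty$. ∎

**Remark 2.1.** Theorems 2.1 and 3.1 of [9] need condition (B). For example, $A=(-i,i,i,i)$ with all weights $1/4$ satisfies their hypotheses, but the path intended as a crossing from 0 to $-1$ equals $+1$ at time $1/3$. Brownian motion has $\mathbb E_iB=1/2$ and is unaffected.

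When (B) fails, the construction above still gives a continuous process satisfying (2.2), but it touches some grid points early. Our results on flat spots and stationarity apply to that process too.

## 3. Existence

**Theorem 3.1.** A duration law exists if and only if $\beta\le1$. Consequently, an MEBP on $\mathbb R_+$ exists if and only if (B) holds and $\mu(\theta)\le1$ for some $\theta\in(0,1]$.

For necessity we take limits of ratios of Laplace transforms near zero, a device that goes back to [10] and [7]. Given a duration law, put $g_i=1-\phi_i$ and $g=g_++g_-$. Each $g_i$ is concave and increasing, so
$$\min(1,t)\le g_i(ts)/g_i(s)\le\max(1,t). \tag{3.1}$$
Telescoping the product in (2.1) gives
$$g_i(s)=\mathbb E_i\sum_{j=1}^Zg_{A(j)}(sR(j))\prod_{k<j}\phi_{A(k)}(sR(k)). \tag{3.2}$$
Keeping in (2.1) just one factor of orientation $-i$, when there is one, and using (3.1), we also find $c>0$ such that
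$$g_i(s)\ge c\,g_{-i}(s)\qquad\text{for all }s>0. \tag{3.3}$$

Let $\mathcal K$ be the set of nonzero pairs $H=(H_+,H_-)$ of nonnegative, nondecreasing, concave functions on $(0,\infty)$ such that
$$H_i(t)\ge\mathbb E_i\sum_jH_{A(j)}(tR(j)),\qquad t>0,\ i=\pm. \tag{3.4}$$
If $s_n\to0$, then the pairs $g_\pm(s_n\,\cdot)/g(s_n)$ have a locally uniformly convergent subsequence. Its limit lies in $\mathcal K$, by (3.2) and Fatou's lemma.

**Lemma 3.1.** If $H\in\mathcal K$ and $H_\pm(t)=O(t^\gamma)$ as $t\to\infty$, where $\gamma\ge0$, then $\beta\le\gamma$.

*Proof.* Fix $\gamma'>\gamma$. Let $\mathcal K'$ consist of those $G\in\mathcal K$ with $G_+(1)+G_-(1)=1$ and $G(2t)\le2^{\gamma'}G(t)$ for all $t$. It contains a multiple of $\sum_{k\ge0}2^{-k\gamma'}H(2^k\,\cdot)$. It is convex, and it is compact for locally uniform convergence, by concavity and Fatou's lemma.

The map $G\mapsto G(2\,\cdot)/(G_+(2)+G_-(2))$ sends $\mathcal K'$ continuously into itself. The Schauder–Tychonoff theorem gives $G\in\mathcal K'$ and $\theta\in[0,\gamma']$ with $G(2t)=2^\theta G(t)$ for all $t$.

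Let $h_i$ be the mean of $t^{-\theta}G_i(t)$, which is a periodic function of $\log t$. Averaging (3.4) gives $M(\theta)h\le h$ with $h\ne0$. Hence $h>0$ and $\mu(\theta)\le1$, so $\beta\le\gamma'$. ∎

**Lemma 3.2.** For every duration law and every $\theta\in(0,\beta)$, the function $g(s)/s^\theta$ is bounded.

*Proof.* Suppose not, and let $s_n$ maximize it on $[1/n,\infty)$. Then $s_n\to0$, and $g(ts_n)/g(s_n)\le t^\theta$ for $t\ge1$. Applying Lemma 3.1 to a subsequential limit gives $\beta\le\theta$, a contradiction. ∎

*Proof of Theorem 3.1.* For any duration law, $g(s)\ge g(1)s$ on $(0,1]$. So Lemma 3.2 forces $\beta\le1$.

Conversely, suppose $\beta\le1$. For $\varepsilon\in(0,1)$, attach independent Bernoulli$(\varepsilon)$ variables $\eta_{\mathbf i}$ to the nodes, and put
$$V_\varepsilon=\sum_{\mathbf i}(1-\varepsilon)^{|\mathbf i|}\rho_{\mathbf i}\eta_{\mathbf i}.$$
The tree is infinite, so $V_\varepsilon>0$ a.s. The powers of $M(\beta)$ are bounded and $x^\beta$ is subadditive, so $\mathbb E_iV_\varepsilon^\beta<\infty$.

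Let $\phi^\varepsilon_i$ be the Laplace transform of $c_\varepsilon V_\varepsilon$ under $\mathbb P_i$, where $c_\varepsilon$ is chosen so that $\phi^\varepsilon_+(1)=1/2$. Since $\eta$ vanishes at the root with probability $1-\varepsilon$,
$$\Big|\phi_i^\varepsilon(s)-\mathbb E_i\prod_j\phi^\varepsilon_{A(j)}\big((1-\varepsilon)sR(j)\big)\Big|\le\varepsilon.$$
Along a sequence $\varepsilon\to0$ the laws converge on $[0,\infty]$, and their transforms converge locally uniformly on $(0,\infty)$. As $Z<\infty$, the limits $\phi_\pm$ satisfy (2.1).

Both $\phi_\pm(0+)$ and $\phi_\pm(\infty)$ solve the equation of Lemma 2.1(a), and $\phi_+(1)=1/2$. Thus $\phi_\pm(0+)=1$ and $\phi_\pm(\infty)=0$, so the limit laws live on $(0,\infty)$. The second assertion now follows from Theorem 2.1. ∎

## 4. The time change

### 4.1. Flat spots

A *flat spot* is a time interval on which the path is constant. In [9] an MEBP is written as $X\circ\mathcal M^{-1}$, where $X$ is the CEBP on the same tree. Flat spots then correspond to jumps of the time change $\mathcal M$, that is, to atoms of the cascade measure.

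Fix a duration law, and put
$$\Delta=\lim_{n\to\infty}\max_{|\mathbf i|=n}\mathcal D_{\mathbf i}.$$
Since $\Delta=\max_jR(j)\Delta_j$, where $\Delta_j$ belongs to the $j$th subtree, Lemma 2.1(a) leaves two cases. If $\Delta=0$ a.s., every time interval contains a crossing, and there are no flat spots. If $\Delta>0$ a.s., König's lemma gives, in every crossing, a line of descent whose intervals do not shrink to a point. By (2.2) their intersection is a flat spot.

Following [1], we call the duration law *endogenous* if $\mathcal W$ is $\mathcal F_\infty$-measurable under both $\mathbb P_+$ and $\mathbb P_-$. The next lemma is a two-type version of a standard fact; see [6].

**Lemma 4.1.** If $\beta<\infty$, then $\max_{|\mathbf i|=n}\rho_{\mathbf i}\to0$ a.s.

*Proof.* Let $u$ and $h$ be positive left and right Perron vectors of $M(\beta)$. The sums $\sum_{|\mathbf i|=n}\rho_{\mathbf i}^\beta h_{\alpha_{\mathbf i}}$ form a nonnegative supermartingale. So $L=\limsup_n\max_{|\mathbf i|=n}\rho_{\mathbf i}^\beta$ has finite means $\ell_i=\mathbb E_iL$.

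From $L=\max_jR(j)^\beta L_j$ we get $\ell\le M(\beta)\ell$. If $\ell_i>0$, the inequality is strict in coordinate $i$, because the last two subtrees can both have $L_j>0$. Multiplying by $u$ would then give $u\ell<u\ell$. Hence $\ell=0$. ∎

We use the multiplicative martingales of [7] and [2]:
$$\Pi_n(s)=\prod_{|\mathbf i|=n}\phi_{\alpha_{\mathbf i}}(s\rho_{\mathbf i})=\mathbb E(e^{-s\mathcal W}\mid\mathcal F_n)\ \longrightarrow\ \Pi(s)=\mathbb E(e^{-s\mathcal W}\mid\mathcal F_\infty)>0.$$
We also put
$$\Sigma_n=\sum_{|\mathbf i|=n}\big(2g_{\alpha_{\mathbf i}}(\rho_{\mathbf i})-g_{\alpha_{\mathbf i}}(2\rho_{\mathbf i})\big).$$

**Lemma 4.2.** The following are equivalent: (a) there are no flat spots; (b) the duration law is endogenous; (c) $\Sigma_n\to0$ in probability under $\mathbb P_\pm$.

*Proof.* Put $U_{\mathbf i}=1-e^{-\mathcal D_{\mathbf i}}$ for $|\mathbf i|=n$. Given $\mathcal F_n$, these are independent with means $g_{\mathbf i}=g_{\alpha_{\mathbf i}}(\rho_{\mathbf i})$, and $\Sigma_n$ is the sum of their second moments. The sums $\sum g_{\mathbf i}\le-\log\Pi_n(1)$ are a.s. bounded, and $\max g_{\mathbf i}\to0$ by Lemma 4.1. Hence $\sum g_{\mathbf i}^2\to0$, and
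$$\log\frac{\Pi_n(2)}{\Pi_n(1)^2}=\sum_{|\mathbf i|=n}\log\Big(1+\frac{\operatorname{Var}(U_{\mathbf i}\mid\mathcal F_n)}{(1-g_{\mathbf i})^2}\Big)=\Sigma_n+o(1).$$
So (c) says that $\Pi(2)=\Pi(1)^2$, that is, $\operatorname{Var}(e^{-\mathcal W}\mid\mathcal F_\infty)=0$. This is (b).

Next, $\mathbb P(\max U_{\mathbf i}>\varepsilon\mid\mathcal F_n)\le\Sigma_n/\varepsilon^2$, so (c) implies (a). If (a) holds, this conditional probability tends to 0 in probability. By independence, so does $\sum\mathbb P(U_{\mathbf i}>\varepsilon\mid\mathcal F_n)$. Now (c) follows from
$$\Sigma_n\le\varepsilon\sum g_{\mathbf i}+\sum\mathbb P(U_{\mathbf i}>\varepsilon\mid\mathcal F_n).\qquad∎$$

**Theorem 4.1.** If $\beta=1$, then every duration law is endogenous and gives paths without flat spots. If $\beta<1$, then some duration law gives flat spots in every crossing.

*Proof.* Suppose first that $\beta=1$. Without moment conditions, we do not try to show that $g_i$ is regularly varying at zero. We show instead that it is asymptotically linear at the scales met along a typical line of descent.

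*Step 1.* Equation (3.2) defines a Markov chain $(J_n,s_n)$ on $\{+,-\}\times(0,\infty)$. From $(i,s)$, choose a family and an index $j$ with density
$$\frac{g_{A(j)}(sR(j))}{g_i(s)}\prod_{k<j}\phi_{A(k)}(sR(k))$$
relative to $\mathbb P_i$ and counting measure. Then move to $(A(j),sR(j))$.

Start the chain at $(i,1)$, and write $\mathbf E$ for its expectation. By induction and (2.1), for $f\ge0$,
$$\mathbf Ef\big((J_k,s_k)_{k\le n}\big)=\frac1{g_i(1)}\mathbb E_i\sum_{|\mathbf i|=n}f\big((\alpha_{\mathbf i|_k},\rho_{\mathbf i|_k})_{k\le n}\big)\,g_{\alpha_{\mathbf i}}(\rho_{\mathbf i})\prod_{\mathbf j<\mathbf i}\phi_{\alpha_{\mathbf j}}(\rho_{\mathbf j}). \tag{4.1}$$
Here $\mathbf j$ runs over the nodes of generation $n$ to the left of $\mathbf i$. The coefficients of $f$ inside $\mathbb E_i$ sum to $1-\Pi_n(1)\le1$. So the probability that $s_k>\varepsilon$ for some $k\ge m$ is at most
$$\mathbb P_i(\rho_{\mathbf i}>\varepsilon\text{ for some }|\mathbf i|\ge m)/g_i(1).$$
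By Lemma 4.1, $s_n\to0$ a.s.

*Step 2.* Put $H_n(t)=g_{J_n}(ts_n)/g_{J_n}(s_n)$. Given $(J_n,s_n)=(l,s)$, the mean of $H_{n+1}(t)$ is
$$\frac1{g_l(s)}\mathbb E_l\sum_jg_{A(j)}(tsR(j))\prod_{k<j}\phi_{A(k)}(sR(k)).$$
Compare this with (3.2) at the point $ts$. Since $\phi_\pm$ are decreasing, $H_n(t)$ is a supermartingale for $t\le1$ and a submartingale for $t\ge1$. It is bounded, by (3.1). By concavity, $H_n$ a.s. converges locally uniformly to a concave function $H$, with $\min(1,t)\le H(t)\le\max(1,t)$.

*Step 3.* For $l=\pm$ we have $\mathbb E_lR(Z)\le m_{ll}(1)<1$. So the support of $R(Z)$ under $\mathbb P_l$ contains a point $r_l\in(0,1)$. From $(l,s)$ with $s\le1$, the chain moves to some $(l,sr)$ with $|r-r_l|<\varepsilon$ with probability at least
$$\mathbb E_l\Big[\min(1,R(Z))\prod_{k<Z}\phi_{A(k)}(R(k));\ |R(Z)-r_l|<\varepsilon\Big]>0.$$
After such a move, $H_{n+1}(t)=H_n(tr)/H_n(r)$.

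Some orientation $l$ occurs infinitely often. By the conditional Borel–Cantelli lemma, such moves then occur infinitely often for every $\varepsilon>0$. Therefore
$$H(tr_l)=H(t)H(r_l)\qquad\text{for all }t>0.$$
Thus $t^{-\theta}H(t)$ is periodic in $\log t$, where $\theta\in[0,1]$ is defined by $H(r_l)=r_l^\theta$.

Take a subsequential limit in $\mathcal K$ of the pairs $g_\pm(s_n\,\cdot)/g(s_n)$. By (3.3), both its components are $O(H(t))=O(t^\theta)$. Lemma 3.1 gives $\theta\ge\beta=1$. So $H(t)/t$ is periodic in $\log t$ and also nonincreasing. Hence $H(t)=t$.

*Step 4.* By (4.1) and bounded convergence,
$$\mathbb E_i[\Sigma_n\Pi_n(1)]\le g_i(1)\,\mathbf E[2-H_n(2)]\to0.$$
Since $\Pi_n(1)\to\Pi(1)>0$, we get $\Sigma_n\to0$ in probability, and Lemma 4.2 applies.

Now suppose $\beta<1$. We use the stable transformation of [10]. The weights $R^\beta$ have exponent 1, so they have an endogenous duration law $\bar\phi_\pm$, with root mark $\bar{\mathcal W}$. The functions $\phi_i(s)=\bar\phi_i(s^\beta)$ satisfy (2.1). They are the Laplace transforms of $\bar{\mathcal W}^{1/\beta}$ times an independent positive $\beta$-stable variable. For this duration law $\Pi(s)=\exp(-s^\beta\bar{\mathcal W})$, so $\Pi(2)\ne\Pi(1)^2$ and it is not endogenous. ∎

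### 4.2. Uniqueness

We use the following result of Alsmeyer, Biggins and Meiners ([2], Theorems 3.1 and 6.2). Let $(T_k)_{k\ge1}$ be nonnegative random variables, and put $m(\theta)=\mathbb E\sum_{k:T_k>0}T_k^\theta$. Suppose that $m(\beta)=1<m(\theta)$ for all $\theta\in[0,\beta)$, and that $m(\theta)<\infty$ for one such $\theta$. Suppose also that $W\overset d=\sum T_k^\beta W_k$ has a finite, nonnegative, nonnull solution. Then this solution is unique up to scale. Moreover, if $\beta\ne1$, then $W\overset d=\sum T_kW_k$ has no nonnull endogenous solution.

**Theorem 4.2.** Suppose that $\beta\le1$ and that $\mu(\theta)<\infty$ for some $\theta\in[0,\beta)$, as is the case if $\mathbb E_\pm Z<\infty$. If $\beta=1$, the duration law is unique up to a common scale factor. If $\beta<1$, every duration law gives flat spots.

*Proof.* Start from an up crossing. Let $\mathcal L$ consist of the first up crossing after the root on each line of descent, and let $(T_k)$ list the weights of the nodes of $\mathcal L$. Then
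$$m=m_{++}+m_{+-}m_{-+}\sum_{k\ge0}m_{--}^k.$$
So $m(\theta)\le1$ if and only if $\mu(\theta)\le1$, and equality holds in both or in neither. The matrix $M$ is finite and continuous on some interval $[\theta_0,\beta]$ with $\theta_0<\beta$. Hence $\mu(\beta)=m(\beta)=1$ and $m_{--}(\beta)<1$. We can thus fix $\theta\in(0,\beta)$ with $m_{--}(\theta)<1$ and $m(\theta)<\infty$.

Take any duration law. Let $\sum'$ denote a sum over the nodes of generation $n$ whose whole line of descent is down. By Lemma 3.2,
$$\mathbb E_-\Big[1-\exp\big(-{\textstyle\sum'}\mathcal D_{\mathbf i}\big)\Big]\le\mathbb E_-{\textstyle\sum'}g_-(\rho_{\mathbf i})\le C\,m_{--}(\theta)^n\to0.$$
So the duration of any crossing is the sum of the durations of its first up descendants. In particular, $F^+$ solves $W\overset d=\sum T_kW_k$, and $F^+$ determines $F^-$. Applied to the weights $R^\beta$, this argument and Theorem 3.1 provide the solution required by [2]. Uniqueness for $\beta=1$ follows.

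Let $\mathcal L_n$ be the $n$th iterate of $\mathcal L$. The $\sigma$-fields generated by the families before $\mathcal L_n$ increase to $\mathcal F_\infty$. So an endogenous duration law satisfies
$$e^{-\mathcal W}=\lim_n\prod_{\mathbf i\in\mathcal L_n}\phi_+(\rho_{\mathbf i}),$$
and $F^+$ is endogenous for the weights $(T_k)$ as well. By [2] this is impossible when $\beta<1$. ∎

Without the finiteness hypothesis, both conclusions of Theorem 4.2 can fail.

**Theorem 4.3.** For each $b\in(0,1]$ there are family laws satisfying Assumption 2.1 and (B), with $\beta=b$, that have two endogenous duration laws not related by scaling.

*Proof.* Regardless of orientation, a family has *class* $k\in\{-1,0,1,\dots\}$ with probability $p_k$. A family of class $k$ has $N_k$ subcrossings, no backward excursions, and all weights equal to $r_k\le1$. The $N_k$ will be distinct. Thus $\mu(\theta)=\sum p_kN_kr_k^\theta$. Put $q_k=p_kN_kr_k$ and $Q_n=\sum_{k<n}q_k$.

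For $n\ge0$, let $G_n$ be the total weight of the class $n$ nodes whose strict ancestors all have class less than $n$. Then $\mathbb EG_n=p_n/(1-Q_n)$. For constants $\ell_n$ chosen below, put
$$x_n=\ell_n(1-Q_n)/p_n,\qquad W_n=x_nG_n,$$
so that $\mathbb EW_n=\ell_n$. We will arrange that $W_n$ has different limits along even and odd $n$.

*Step 1: the parameters.* Let $\varepsilon_n=2^{-n-10}$, $p_0=p_1=1/4$ and $\ell_0=\ell_1=1$. Class $-1$ has $N_{-1}=2$ and takes the remaining probability, which will lie in $[1/4,1/2]$. We fix $q_{-1}>0$ with $(2q_{-1})^{b/2}\le1/8$, and let it determine $r_{-1}$. Class $-1$ then contributes at most $1/8$ to $\mu(\theta)$ for $\theta\ge b/2$.

At stage $n\ge0$ we choose $p_{n+2}\le\varepsilon_np_{n+1}$. We let $N_n$ be the least even integer not less than $10/(\varepsilon_n^3p_{n+2})$, and define $r_n$ and $\ell_{n+2}$ by
$$p_nN_nr_n^b=c_n:=\frac{\varepsilon_n^2\ell_n}{2\ell_{n+1}},\qquad \ell_{n+2}=\frac{(1-Q_n)\ell_n}{q_n}.$$
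By induction, $r_n\le1$, $q_n\le c_n\le\varepsilon_n^2$, $Q_n\le1/4$ and $\ell_{n+1}/\ell_{n+2}\le\varepsilon_n^2$. Also $\mu(b)\le1/4$.

To choose $p_{n+2}$, first fix $\theta\in[b/2,b)$ with $\frac18+\sum_{0\le k<n}p_kN_kr_k^\theta\le\frac12$. Let $\delta_n$ be the part of $W_{n+2}$ coming from nodes whose strict ancestors all have class less than $n$. By subadditivity, $\mathbb E\delta_n^\theta\le2p_{n+2}x_{n+2}^\theta$. As $p_{n+2}\to0$,
$$x_{n+2}\le\frac{\ell_n}{p_nr_n}=O\big(p_{n+2}^{-1/b}\big),\qquad\text{so}\qquad\mathbb E\delta_n^\theta=O\big(p_{n+2}^{1-\theta/b}\big).$$
We take $p_{n+2}$ so small that $\mathbb P(\delta_n>\varepsilon_n)\le\varepsilon_n$ and $c_nr_n^{-1/(n+1)}\ge1$. The second requirement makes $\mu$ infinite on $[0,b)$, so $\beta=b$.

*Step 2: convergence.* Conditioning on the root, and using $\mathbb EG_{n+2}\le2p_{n+2}$, we get
$$\mathbb EG_{n+2}^2\le p_{n+2}+\tfrac14\mathbb EG_{n+2}^2+(\mathbb EG_{n+2})^2\sum_{k<n+2}\frac{q_k^2}{p_k}\le5p_{n+2}+\tfrac14\mathbb EG_{n+2}^2.$$
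Applying this first to finitely many generations gives $\mathbb EG_{n+2}^2\le10p_{n+2}$. Hence
$$\mathbb EW_{n+2}^2\le10\,\ell_{n+2}^2/p_{n+2}.$$
Also, if the root has class $k$ with $0\le k<n$, then $W_n$ has conditional mean
$$r_kN_k\ell_n=x_k\ell_n/\ell_{k+2}. \tag{4.2}$$

Explore each line of descent up to its first node of class at least $n$, and condition on what is found, including the classes of these stopping nodes. Write $W_{n+2}=U_n+V_n+\delta_n$, according as the stopping node has class $n$, $n+1$ or $n+2$.

By (4.2), $U_n$ has conditional mean $W_n$. Its conditional variance is at most $10W_n^2/(N_np_{n+2})\le\varepsilon_n^3W_n^2$. The conditional mean of $V_n$ is $\ell_{n+2}/\ell_{n+3}\le\varepsilon_n^2$ times the part of $W_{n+1}$ that comes from stopping nodes. The Chebyshev and Markov inequalities now give
$$\mathbb P\big(|W_{n+2}-W_n|>\varepsilon_n(1+W_n+W_{n+1})\big)\le3\varepsilon_n. \tag{4.3}$$
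By the Borel–Cantelli lemma, $W_n$ is a.s. bounded, and the limits $\mathcal W^e=\lim W_{2n}$ and $\mathcal W^o=\lim W_{2n+1}$ exist. Once $n$ exceeds the class of the root, $W_n=\sum_jR(j)W_{n,j}$. So both limits satisfy this recursion.

*Step 3: the limits differ.* Outside an event of probability less than $1/100$, none of the events in (4.3) occurs. Then $\mathcal W^e$ and $\mathcal W^o$ are within $(1+\max(W_0,W_1))/100$ of $W_0$ and $W_1$ respectively.

Note that $x_0,x_1\in[3,4]$. If the root has class 1, then $(W_0,W_1)=(0,x_1)$. If it has class 0, then $W_0=x_0$, and by (4.2) we have $W_1\le1$ with conditional probability at least $1/2$. So the events $\mathcal W^e>\mathcal W^o$ and $\mathcal W^e<\mathcal W^o$ both have positive probability.

By Lemma 2.1(a) both limits are a.s. positive, so they define endogenous duration laws. An endogenous mark is recovered from its law by $e^{-\mathcal W}=\lim\Pi_n(1)$. If the two laws were related by scaling, $\mathcal W^e/\mathcal W^o$ would therefore be constant, and it is not. ∎

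## 5. Randomizing the starting point

A uniformly chosen starting time requires finite mean durations. In this section we fix a duration law with finite means $v=(v^+,v^-)^T$, as provided by the hypotheses of [9]. Then $M(1)v=v$. Let $u$ be the corresponding left eigenvector, with $uv=1$.

A *pointed tree* is a pair $(\omega,t)$ with $0\le t<\mathcal W$. Give it the probability law
$$\tilde{\mathbb P}(d\omega,dt)=\sum_iu^i\,\mathbb P_i(d\omega)\,dt.$$
This is the size-biased law of [11] used in [9], with the spine being the line of descent through $t$.

If $t\in I_j$, map $(\omega,t)$ to the $j$th subtree, pointed at $(t-a_j)/R(j)$. This preserves $\tilde{\mathbb P}$, since $uM(1)=u$. So there are pointed trees $(\omega_n,t_n)$, $n\ge0$, with law $\tilde{\mathbb P}$, each of which is the image of the next. Regard the root of $\omega_n$ as the level $n$ crossing containing time 0, and give the root of $\omega_0$ weight 1. The resulting path is
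$$\tilde Y(s)=2^n\big[y(t_n+\kappa_ns)-y(t_n)\big], \tag{5.1}$$
where $y$ is the path of $\omega_n$, and $\kappa_n$ is the weight in $\omega_n$ of the generation $n$ node containing $t_n$. This is the process $\tilde Y$ of [9], Section 5.1.

Let $I^n$ be the time interval of the level $n$ crossing containing 0. By Lemma 2.1(b), $|I^n|\to\infty$. The relative position of 0 in $I^n$ is uniform, so $I^n\uparrow\mathbb R$ a.s. Thus $\tilde Y$ is defined on $\mathbb R$ without Assumption 5.1 of [9].

Write $\alpha(s)$ and $w(s)$ for the orientation and weight of the level 0 crossing containing $s$. Put $\Theta_sf=f(s+\cdot)-f(s)$. A process has *stationary increments* if its law is invariant under every $\Theta_s$.

**Theorem 5.1.** (a) The process $\tilde Y$ has stationary increments if and only if all the weights are a.s. equal to one constant, which is then $1/\mu(0)$.

(b) There is a random $\Lambda\in(0,\infty)$ for which $\tilde Y(\Lambda\,\cdot)$ has stationary increments if and only if, for some constants $r,h(+),h(-)>0$,
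$$R(j)=r\,h(A(j))/h(i)\qquad\text{for all }j,\ \mathbb P_i\text{-a.s.},\ i=\pm. \tag{5.2}$$

*Proof. Step 1: sufficiency.* Under (5.2) we have $1=\mu(1)=r\mu(0)$.

If the weights are constant, write $\tilde X$ for $\tilde Y$. Then $\kappa_n=r^n$ in (5.1), so shifting time by $s$ translates $t_n$ by $r^ns$. This preserves Lebesgue measure, as long as the time windows under consideration remain in $I^n$. Letting $n\to\infty$ shows that $(\Theta_s\tilde X,\alpha(s))_{s\in\mathbb R}$ is stationary.

For general $h$, the marks $h(\alpha_{\mathbf i})\mathcal W_{\mathbf i}$ define a duration law for the constant weights $r$. The laws of the pointed trees correspond, because $u^i$ is replaced by $u^i/h(i)$ and $t$ by $h(i)t$. Comparing durations gives
$$\tilde Y(s)=\tilde X\big(h(\alpha(0))s\big). \tag{5.3}$$
So $\Lambda=1/h(\alpha(0))$ works in (b).

*Step 2: stationarity makes distant weights comparable.* For a path $f$ put $\tau(f)=\inf\{t>0:|f(t)|\ge1\}$, and let $\tau_s=\tau(\Theta_s\tilde Y)\in(0,\infty)$. Suppose that $\tilde Y(\Lambda\,\cdot)$ has stationary increments. Then $s\mapsto\tau_{\Lambda s}/\Lambda$ is stationary. The maximal ergodic theorem, applied in both directions of time, gives
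$$\mathbb P\Big(\sup_{I\ni0}\frac1{|I|}\int_I\mathbf 1\{|\log(\tau_s/\Lambda)|>K\}\,ds>\varepsilon\Big)\le\frac2\varepsilon\,\mathbb P\big(|\log(\tau_0/\Lambda)|>K\big),$$
where $I$ runs over bounded intervals. So if $\sigma_n$ is chosen uniformly in $I^n$, the sequence $\log\tau_{\sigma_n}$ is tight.

Given $\omega_n$ and the rest of the tree, the points of $\omega_n$ that correspond to times 0 and $\sigma_n$ are independent and uniform. So the path seen from $\sigma_n$, with time measured in units of $w(\sigma_n)$, has the law of $\tilde Y$. In particular $\tau_{\sigma_n}/w(\sigma_n)\overset d=\tau_0$. Hence $\log w(\sigma_n)$ is tight.

Let $S_n(t)$ be minus the logarithm of the weight of the generation $n$ node containing $t$. We have shown that $S_n(t)-S_n(t')$ is tight when $(\omega,t)$ has law $\tilde{\mathbb P}$ and $t'$ is a second uniform point.

*Step 3: necessity in (b).* Restrict to the event that the root is up, $t$ lies in its last child but one, and $t'$ lies in its last child. On this event the law of $(\omega,t,t')$ is equivalent to one under which these two pointed subtrees are independent, each with law $\mathbb P_+(d\omega)\,dt/v^+$. The density is proportional to $R(Z-1)R(Z)/\mathcal W$.

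Equivalent laws have the same tight sequences. So under $\mathbb P_+(d\omega)\,dt/v^+$ the difference of two independent copies of $S_n$ is tight. Thus, for some $K$,
$$\inf_n\sup_x\mathbb P(|S_n-x|\le K)>0. \tag{5.4}$$

Under the same law, $S_n$ and the orientation $J_n$ of the generation $n$ node containing $t$ form a Markov additive process. From orientation $i$ it selects a family and a child $j$ with density $R(j)v^{A(j)}/v^i$, and adds $-\log R(j)$. All four transitions between orientations have positive probability.

Given $J_0,J_2,J_4,\dots$, the increments $S_{2k+2}-S_{2k}$ are independent, with laws determined by $(J_{2k},J_{2k+2})$. Each of the four pairs occurs infinitely often. The concentration function of a sum of nondegenerate i.i.d. variables tends to zero, and adding independent terms cannot increase it. So (5.4) forces all four laws to be degenerate.

Each transition $i\to l$ therefore has a deterministic increment $c_{il}$, and
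$$2c_{++}=c_{+-}+c_{-+}=2c_{--}.$$
This is (5.2).

*Step 4: necessity in (a).* By (b) and symmetry, it remains to rule out (5.2) with $h(+)>h(-)$. Let $E$ be the set of paths $f$ for which there are $s_0\le0<s_1$ with
$$f>f(s_0)-1\text{ on }[s_0,0],\qquad f<f(s_0)\text{ on }(s_0,s_1],\qquad f(s_1)=f(s_0)-3.$$
This set is analytic, hence universally measurable, and it is invariant under scaling of time.

We claim that $\tilde X\in E$ implies $\alpha(0)=-$. Suppose instead that the level 0 crossing $[a,a')$ containing 0 is up. By (2.2),
$$\tilde X(a')-2\le\tilde X\le\tilde X(a')\qquad\text{on }[a,a'].$$
Since $\tilde X(0)-\tilde X(s_1)>2$, we have $s_1>a'$. So $\tilde X(a')<\tilde X(s_0)$, which forces $s_0<a$. But then $a\in[s_0,0]$ and $\tilde X(a)=\tilde X(a')-1<\tilde X(s_0)-1$, a contradiction.

The orientations along the spine form an irreducible Markov chain, so a.s. both orientations occur at every level. In a level 2 down crossing, all times $s$ shortly after the last maximum satisfy $\Theta_s\tilde X\in E$. By stationarity, $\mathbb P(\tilde X\in E)>0$. Likewise, if $\mathcal I$ is the invariant $\sigma$-field of the stationary process in Step 1, then $\mathbb P(\alpha(0)=+\mid\mathcal I)>0$ a.s.

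Put $\Phi_c(f)=\mathbf 1_E(f)e^{-\tau(f)/c}$, so that $\Phi_1(f(c\,\cdot))=\Phi_c(f)$. By (5.3) and the claim,
$$\mathbb E\Phi_1(\tilde Y)=\mathbb E\Phi_{h(-)}(\tilde X).$$
On the other hand, (5.3) and the ergodic theorem give
$$\begin{aligned}\lim_{T\to\infty}\frac1T\int_0^T\mathbb E\Phi_1(\Theta_s\tilde Y)\,ds
&=\sum_{i=\pm}\mathbb E\big[\mathbb P(\alpha(0)=i\mid\mathcal I)\,\Phi_{h(i)}(\tilde X)\big]\\
&>\mathbb E\Phi_{h(-)}(\tilde X).\end{aligned}$$
The inequality is strict because $\Phi_{h(+)}(\tilde X)>\Phi_{h(-)}(\tilde X)$ on $\{\tilde X\in E\}$. So $\tilde Y$ does not have stationary increments. ∎

**Remark 5.1.** For all weights, stationarity is restored by giving the unit of time an infinite, scale-invariant distribution. If $\Phi\ge0$ is a functional of the path on a bounded interval, then
$$\int_0^\infty\mathbb E\,\Phi\big(\Theta_s[\tilde Y(\lambda\,\cdot)]\big)\,\frac{d\lambda}\lambda$$
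does not depend on $s$. Indeed, the substitution $\kappa=\lambda\kappa_n$ in (5.1) preserves $d\lambda/\lambda$. For fixed $\kappa$, the translation argument of Step 1 applies, and monotone convergence as $n\to\infty$ gives the claim.
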